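\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gc}{\mathfrak{g}^{\mathbb{C}}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title{Holonomy algebras of pseudo-K\"ahlerian manifolds of index 2:\\ a short proof of the classification}
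\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification of weakly-irreducible not irreducible holonomy algebras of pseudo-K\"ahlerian manifolds of index~2. Apart from two algebras in complex dimension two, they form a single family. The Bianchi identity reduces to one linear condition, and one formula for a K\"ahler potential realizes the whole family. The proof also corrects the statement: the lists obtained by A.~S.~Galaev in 2006 and in 2019 both omit some holonomy algebras.
\end{abstract}

\section*{Introduction}

Parallel displacement around the loops based at a point of a pseudo-Riemannian manifold generates the \emph{holonomy group}. Its Lie algebra, the \emph{holonomy algebra}, governs the local parallel tensors and distributions. H.~Wu \cite{Wu} reduced the classification of holonomy algebras to the weakly-irreducible ones, and the study of the irreducible ones goes back to M.~Berger \cite{Ber}. In Lorentzian signature the remaining case was settled by L.~B\'erard Bergery and A.~Ikemakhen \cite{BI}, T.~Leistner \cite{Le} and A.~S.~Galaev \cite{G0}.

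Pseudo-K\"ahlerian manifolds of index 2 have holonomy algebras in $\un(1,n+1)$. They were treated in Galaev's thesis \cite[Theorem 3.1.1]{G1}. The shortest proof known to us is his later one \cite[Theorem 3.1]{G2}, which also changes the list. Both proofs begin by describing weakly-irreducible subalgebras through transitive groups of similarities. They then determine the space of curvature tensors, select the Berger algebras, and construct metrics family by family.

We need neither the description of weakly-irreducible subalgebras nor the space of curvature tensors. Let $\g$ preserve an isotropic line, let $W\subset\Co^n$ be the real space of its pure translations, and let $U$ be the Euclidean orthogonal complement of $W$. The whole restriction imposed by the curvature is that $\g$ contains the center of the Heisenberg algebra (for $n\geq1$) and that
$$A\,U\subset W\quad\text{for the $\un(n)$-component $A$ of each element of $\g$.}$$
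This condition also lets us write down a potential whose complex Hessian takes values in the complexified group of $\g$. The holonomy is then read off without computing Christoffel symbols.

The theorem of \cite{G1} cannot be proved exactly as printed, because its list is incomplete; this was already observed in \cite{G2}. We prove that every algebra listed in \cite{G1} is a holonomy algebra, and we find all the others. Our result also differs from \cite{G2} in two ways. The Berger algebras that are declared there not to be holonomy algebras do occur, and there is a further type that appears in neither work. Our metrics are real analytic, whereas those of \cite{G1} are polynomial.

Several ideas come from these papers. Storing a basis of the algebra in the Taylor coefficients along an isotropic coordinate is the method of \cite{G0,G1}. From \cite{G2} we take the use of potentials containing a matrix exponential, the operator $\theta$ (in a slightly different form), the exceptional algebra $\su(1,1)$, and the metric for the diagonal algebra. The normal form in Step~2 of Section~\ref{s3} is analogous to that of \cite{BI}. First prolongations are a standard tool for unitary holonomy, see e.g.\ \cite{Le}.

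In {\bf Section \ref{s1}} we fix the notation, and in {\bf Section \ref{s2}} we state the results. {\bf Sections \ref{s3}} and {\bf \ref{s4}} contain the proofs. In {\bf Section \ref{s5}} we compare the list with the earlier ones.

\section{Definitions and facts}\label{s1}

Let $V=\Co^{1,n+1}$, $n\geq0$. Its Hermitian form $\la\cdot,\cdot\ra$ is linear in the first argument, and $\eta=\re\la\cdot,\cdot\ra$ has signature $(2,2n+2)$. Write $V=\Co p\oplus E\oplus\Co q$, where $p,q$ are isotropic, $\la p,q\ra=1$, and $E=\Co^n$ is orthogonal to both. Put $p^\perp=\Co p\oplus E$.

{\bf Definition.} A subalgebra $\g\subset\un(1,n+1)$ is \emph{irreducible} if it preserves no proper non-zero real subspace of $V$. It is \emph{weakly-irreducible} if it preserves no such subspace that is $\eta$-non-degenerate. It is a \emph{Berger algebra} if it is spanned by the values of the real-linear maps $R:\Lambda^2_\R V\to\g$ satisfying $R(x,y)z+R(y,z)x+R(z,x)y=0$.

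We put $\gc=\g\oplus i\g\subset\mathfrak{gl}(V)$, so that $\gc\cap\un(1,n+1)=\g$. We use two standard facts, see \cite{KN}.

\begin{description}
\item[(F1)] (Ambrose--Singer \cite{AS}.) The holonomy algebra is spanned by the parallel translates of the curvature operators. In particular it is a Berger algebra, and the holonomy algebras at the various points form a parallel bundle containing all curvature operators.
\item[(F2)] For a real function $\Phi$ on an open subset of $V$, define the self-adjoint operator $H$ by $\la Hx,y\ra=\p_x\bar\p_y\Phi$. If $H$ is invertible, then $\la H\cdot,\cdot\ra$ is a pseudo-K\"ahlerian metric. Its Levi-Civita connection is $d+\Gamma$ with $\Gamma=H^{-1}\p H$, and its curvature is $\bar\p\Gamma$. If $\Gamma$ takes values in a Lie algebra, then this algebra contains the holonomy algebra.
\end{description}

Let $\g^{(1)}$ be the space of complex-linear maps $P:V\to\gc$ with $P(x)y=P(y)x$ for all $x,y\in V$.

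\begin{lem}\label{prol}
If $\g$ is a Berger algebra, then $\gc$ is spanned by the values of the maps $P\in\g^{(1)}$.
\end{lem}

\begin{proof}
The pair symmetry of a curvature tensor gives $R(ix,iy)=R(x,y)$. The map $P_y(x)=R(x,y)-iR(ix,y)$ is complex-linear in $x$. By the Bianchi identity,
$$P_y(x)z-P_y(z)x=R(x,z)y-R(ix,iz)y=0.$$
So $P_y\in\g^{(1)}$. Finally, $2R(x,y)=P_y(x)-P_x(y)$.
\end{proof}

The stabilizer of $\Co p$ in $\un(1,n+1)$ consists of the matrices
$$(a,A,Z,c)=\begin{pmatrix}a&-\la\cdot,Z\ra&ic\\0&A&Z\\0&0&-\bar a\end{pmatrix},\qquad a\in\Co,\ A\in\un(n),\ Z\in E,\ c\in\R.$$
Let $\C=\{(0,0,0,c)\}$. We let $k=(a,A)\in\Co\oplus\un(n)$ act on $E$ by $k\cdot Z=(\bar a+A)Z$. The bracket is then
\begin{equation}\label{br}
[(k,Z,c),(k',Z',c')]=\bigl([k,k'],\ k\cdot Z'-k'\cdot Z,\ 2(c'\re a-c\re a'+\im\la Z,Z'\ra)\bigr).
\end{equation}
The element $k$ acts as the sum of the scalar $\re a$ and the skew-Hermitian operator $A-i\im a$. Hence, if $k$ preserves a real subspace of $E$, it preserves its $\eta$-orthogonal complement.

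Let $W\subset E$ be a real subspace and $U$ its $\eta$-orthogonal complement in $E$. We have an orthogonal decomposition into complex subspaces
$$E=E_0\oplus E_1\oplus E_2,\qquad E_0=W\cap iW,\qquad E_2=U\cap iU.$$
Here $W+iW=E_0\oplus E_1$ and $U+iU=E_1\oplus E_2$. Moreover $U=U_1\oplus E_2$, where $U_1=U\cap E_1$ satisfies $E_1=U_1\oplus iU_1$.

For $x\in U_1$ let $\theta x$ be the $\eta$-orthogonal projection of $ix$ to $U_1$. Then $\theta$ is $\eta$-skew and
\begin{equation}\label{theta}
\la x,y\ra=\eta(x,y)-i\eta(\theta x,y)\qquad(x,y\in U_1).
\end{equation}
It follows that the complex-linear extension of $\theta$ to $E_1$ is skew-Hermitian. Define the subalgebra
$$\kk_W=\bigl\{\bigl(a,\ A_0\oplus(\im a)(i-\theta)\oplus0\bigr)\ \big|\ a\in\Co,\ A_0\in\un(E_0)\bigr\}\subset\Co\oplus\un(n),$$
where the blocks refer to $E_0\oplus E_1\oplus E_2$. It is isomorphic to $\Co\oplus\un(E_0)$.

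\begin{lem}\label{kW}
An element $k=(a,A)$ belongs to $\kk_W$ if and only if $k\cdot W\subset W$ and $AU\subset W$.
\end{lem}

\begin{proof}
Put $t=\im a$ and $A'=A-it$. The condition $k\cdot W\subset W$ is equivalent to $A'U\subset U$, and it implies that $A$ preserves each $E_j$. Assume it holds. Then $AE_2\subset W$ means $AE_2=0$. For $x\in U_1$ the $U$-component of $Ax$ is $A'x+t\theta x$, so $AU_1\subset W$ means $A'=-t\theta$ on $E_1$. Conversely, for $k\in\kk_W$ the operator $A'$ preserves $U_1$ and $E_2$, hence $U$.
\end{proof}

\section{Main results}\label{s2}

{\bf Definition.} A triple $(W,\kk,\psi)$ is \emph{admissible} if $W\subset E$ is a real subspace, $\kk\subset\kk_W$ is a subalgebra, and $\psi:\kk\to U$ is a linear map such that
\begin{description}
\item[(A1)] $\psi([\kk,\kk])=0$ and $\kk\cdot\psi(\kk)=0$;
\item[(A2)] $W+\psi(\kk)$ spans $E$ over $\Co$.
\end{description}
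By \eqref{br}, an admissible triple defines a Lie algebra
$$\hol^{W,\kk,\psi}=\{(k,\ Z+\psi(k),\ c)\mid k\in\kk,\ Z\in W,\ c\in\R\}.$$

\begin{theorem}\label{main}
A subalgebra $\g\subset\un(1,n+1)$ is the weakly-irreducible not irreducible holonomy algebra of a pseudo-K\"ahlerian manifold of signature $(2,2n+2)$ if and only if it is conjugate to one of the following.

{\bf 1)} For $n=0$: an algebra $\hol^{0,\kk,0}=\kk\ltimes\C$, where $\kk\subset\Co$ is a real subspace; the diagonal algebra $\{\diag(a,-\bar a)\mid a\in\Co\}$; or $\su(1,1)$.

{\bf 2)} For $n\geq1$: an algebra $\hol^{W,\kk,\psi}$, where $(W,\kk,\psi)$ is admissible.
\end{theorem}

The admissible triples are easily listed. For any $\kk$ preserving $W$, conditions (A1) and (A2) give $\kk\cdot E\subset W+iW$, and therefore
\begin{equation}\label{E2}
\kk\cdot E_2=0.
\end{equation}
An element of $\kk_W$ acts as $\bar a$ on $E_2$ and as $\re a-(\im a)\theta$ on $E_1$. So $E_2\ne0$ forces $a=0$ on $\kk$, and $\psi\neq0$ forces $\re a=0$ on $\kk$. This leaves three types, in each of which $\psi([\kk,\kk])=0$:
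\begin{description}
\item[type 1.] $\psi=0$, $W+iW=E$, and $\kk\subset\kk_W$ is any subalgebra;
\item[type 2.] $\psi\neq0$, $\kk\subset\un(E_0)$, and $W+\psi(\kk)$ spans $E$ over $\Co$;
\item[type 3.] $\psi\neq0$, $W+iW=E$, $a(\kk)=i\R$, and $\psi(\kk)\subset U\cap\ker\theta$.
\end{description}

The proof of the ``only if'' part uses nothing about $\g$ beyond the Berger property. This gives the first corollary. The second follows by taking traces, since $\tr\theta=0$.

\begin{corol}
Every weakly-irreducible not irreducible Berger subalgebra of $\un(1,n+1)$ is a holonomy algebra.
\end{corol}

\begin{corol}
The algebras of Theorem \ref{main} that belong to Ricci-flat manifolds, i.e.\ lie in $\su(1,n+1)$, are $\su(1,1)$ and the algebras $\hol^{W,\kk,\psi}$ with $i(2+\dim_\Co E_1)\im a+\tr A_0=0$ on $\kk$.
\end{corol}

We now construct the metrics. Let $\xi_1,\dots,\xi_d$ be a basis of $\g=\hol^{W,\kk,\psi}$. For $u\in\Co$ put
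$$X=i\sum_{j=1}^d|u|^{2j}\xi_j,\qquad S=\exp X.$$
The operator $S$ is self-adjoint and block upper triangular. Denote its diagonal blocks by $s,D,\bar s$, and put $\lambda=\log|s|$. Since $\kk\subset\kk_W$, the operator $D$ preserves each $E_j$, and
\begin{equation}\label{D}
D|_{E_1}=e^{\lambda(1+i\theta)},\qquad D|_{E_2}=1.
\end{equation}
Let $Q$ be the symmetric complex-bilinear form on $E$ that has $E_0\oplus E_2$ in its kernel and equals $\eta((1+\theta^2)x,y)$ for $x,y\in U_1$.

Choose a real function $f(u)$, a complex function $\mu(u)$, and a complex-linear form $\ell=\ell(u)$ on $p^\perp$ such that
$$f_{u\bar u}=\la S^2q,q\ra,\qquad \mu_{\bar u}=2s^2\lambda_u,\qquad \ell_{\bar u}(x)=\la S^2x,q\ra.$$
The right-hand sides are everywhere convergent power series in $u,\bar u$, so termwise integration provides $f,\mu,\ell$. At the point $vp+z+uq\in V$, where $z\in E$, put
\begin{equation}\label{Phi}
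\Phi=f+2\re\ell(vp+z)+\la D^2z,z\ra+\re\bigl(\mu\,Q(z,z)\bigr).
\end{equation}

\begin{theorem}\label{metr}
{\bf 1)} For each $n\geq0$ and each admissible triple, \eqref{Phi} is the potential of a pseudo-K\"ahlerian metric of index $2$ on $V$ whose holonomy algebra at $0$ is $\hol^{W,\kk,\psi}$.

{\bf 2)} For $n=0$, the diagonal algebra and $\su(1,1)$ are the holonomy algebras of the metrics with the respective potentials
$$2\re\sum_{j\geq1}\frac{(v\bar u)^j}{j\cdot j!}\qquad\text{and}\qquad\frac{(v+\bar v)^2}{2(u+\bar u)}-\frac{(u+\bar u)^3}{6}\quad(\re u>0).$$
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{s3}

In Steps 1--4, $\g$ is a weakly-irreducible not irreducible Berger algebra, and we show that it is on the list. In Step 5 we check that the listed algebras are weakly-irreducible and not irreducible. Together with (F1) and Theorem \ref{metr}, this proves the theorem.

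\medskip
{\bf Step 1. An invariant isotropic line.} A proper non-zero invariant real subspace is degenerate. Its radical $L$ is invariant and $\eta$-isotropic, of dimension 1 or 2. If $L+iL$ is a complex line, then this line is isotropic.

Otherwise $L+iL$ is a complex plane. It is not isotropic, since $V$ has complex index 1, so $\im\la\cdot,\cdot\ra$ is a symplectic form on $L$. Then $L+iL$ is non-degenerate, and hence equals $V$. Thus $n=0$. As $\g$ preserves the symplectic form on $L$, it is traceless, i.e.\ $\g\subset\su(1,1)$. A proper subalgebra of $\su(1,1)$ is solvable, so it preserves a complex line by Lie's theorem. This line is isotropic by weak irreducibility.

So, unless $\g=\su(1,1)$, we may assume that $\g$ preserves $\Co p$.

\medskip
{\bf Step 2. A normal form.} Let $\kk$ be the projection of $\g$ to $\Co\oplus\un(n)$, and let
$$W=\{Z\in E\mid(0,0,Z,c)\in\g\text{ for some }c\}.$$
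By \eqref{br}, $\kk$ preserves $W$, and so it preserves $U$. For $(k,Z,c)\in\g$, the $U$-component $\psi(k)$ of $Z$ depends only on $k$, and
$$\psi([k,k'])=k\cdot\psi(k')-k'\cdot\psi(k).$$
Conjugation by $\exp(0,0,Y,0)$, $Y\in U$, keeps $\kk$ and $W$ and replaces $\psi(k)$ by $\psi(k)-k\cdot Y$.

The algebra $\kk$ is compact, hence reductive, and $U$ is a direct sum of irreducible $\kk$-modules. Let $M$ be a non-trivial summand and $\psi_M$ the corresponding component of $\psi$. We claim that $\psi_M(k)=k\cdot Y$ for some $Y\in M$. For central $k_0$ we have $k_0\cdot\psi_M(k)=k\cdot\psi_M(k_0)$. If some central $k_0$ acts non-trivially on $M$, it is invertible there by Schur's lemma, and we take $Y=k_0^{-1}\psi_M(k_0)$. Otherwise the same identity shows that $\psi_M$ vanishes on the center. The claim then follows from Whitehead's lemma \cite{Jac}: every 1-cocycle of a semisimple Lie algebra in a finite-dimensional module is a coboundary.

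After a conjugation we therefore have $\kk\cdot\psi(\kk)=0$, and then $\psi([\kk,\kk])=0$. This is (A1).

The complex span of $W+\psi(\kk)$ is $\kk$-invariant and contains the $Z$-component of every element of $\g$. So its orthogonal complement in $E$ is a $\g$-invariant positive definite subspace of $V$, and must be zero. This is (A2). In particular, \eqref{E2} holds.

\medskip
{\bf Step 3. The inclusion $\kk\subset\kk_W$.} By Lemma \ref{kW} we must show that $AU\subset W$ for $(a,A)\in\kk$. We may assume that $N=U+iU$ is non-zero. Denote the diagonal blocks of $\xi\in\gc$ by $a(\xi)$, $A(\xi)$, $b(\xi)$, and call $\xi$ \emph{strictly triangular} if all three vanish. We need two observations.

First, let $U'$ be the sum of $U_1$ and any real form of $E_2$. Then $N=U'\oplus iU'$. Let $\beta$ be the complex-bilinear extension of $\eta|_{U'}$ to $N$; it is symmetric and non-degenerate. For $(a,A)\in\kk$, the $\eta$-skew operator $A-i\im a$ preserves $U_1$ and vanishes on $E_2$ by \eqref{E2}. So it is $\beta$-skew on $N$. By complex linearity, for every $\xi\in\gc$,
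\begin{equation}\label{skew}
A(\xi)\text{ preserves $E_0$ and $N$,\quad and }\ A(\xi)|_N-\tfrac12\bigl(a(\xi)+b(\xi)\bigr)\text{ is $\beta$-skew.}
\end{equation}

Second, if $\xi\in\gc$ is strictly triangular, then
\begin{equation}\label{tri}
\la\xi q,y\ra=\la\xi y,q\ra\qquad\text{for all }y\in U.
\end{equation}
For $\xi=(0,0,Z,c)\in\g$ this says that $\eta(Z,y)=0$, which holds because $Z\in W$. In general $\xi=\xi'+i\xi''$ with $\xi',\xi''\in\g$. These are strictly triangular because the adjoint of $\xi$ is.

Let $P\in\g^{(1)}$ and $y\in N$. We claim that $P(y)$ is strictly triangular.
\begin{itemize}
\item Since $P(y)q=P(q)y\in p^\perp$, we have $b(P(y))=0$.
\item Since $P(p)x=P(x)p$, the operator $P(p)$ maps $V$ into $\Co p$. So its blocks $A$ and $b$ vanish. Taking the trace in \eqref{skew} gives $a(P(p))=0$. Now \eqref{tri} shows that $P(p)$ annihilates $U$, hence $N$. Thus $P(y)p=P(p)y=0$, i.e.\ $a(P(y))=0$.
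\item For $x,x'\in N$, the expression $\beta(A(P(y))x,x')$ is symmetric in $y,x$. By \eqref{skew} and the two previous items it is skew in $x,x'$. Hence it vanishes. For $x\in E_0$ we have $A(P(y))x=A(P(x))y\in E_0\cap N=0$. Thus $A(P(y))=0$.
\end{itemize}
This proves the claim.

Now let $y,y'\in U$. For $x\in p^\perp$ the claim gives $\la P(x)y,y'\ra=\la P(y)x,y'\ra=0$. By the claim and \eqref{tri},
$$\la P(q)y,y'\ra=\la P(y)q,y'\ra=\la P(y)y',q\ra,$$
which is symmetric in $y,y'$. By Lemma \ref{prol}, $\la\xi y,y'\ra$ is symmetric on $U$ for every $\xi\in\gc$. For $\xi\in\g$, the real part $\eta(Ay,y')$ of this form is also skew, so it is zero. Thus $AU\subset W$.

\medskip
{\bf Step 4. The ideal $\C$.} If $\C\subset\g$, then $\g=\hol^{W,\kk,\psi}$ and the triple is admissible. Suppose that $\C\not\subset\g$. Then $\gc\cap\C^\Co=0$.

{\bf Case $n\geq1$.} We have $E_0=0$, since otherwise elements of $\g$ with $k=0$ and translations $Z$, $iZ$ would have a non-zero bracket in $\C$. So $N=E$. Let $P\in\g^{(1)}$. By Step 3, $P(p)$ annihilates $p^\perp$ and maps $q$ into $\Co p$. Hence $P(p)\in\C^\Co$, and so $P(p)=0$. Then $P(x)p=0$ for all $x$, and $a=0$ on $\g$ by Lemma \ref{prol}. As $\kk\subset\kk_W$ and $E_0=0$, we get $\kk=0$.

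For $y\in E$ we now have $P(y)q=P(q)y\in\Co p$. By \eqref{tri}, $P(y)\in\C^\Co$, and so $P(y)=0$. Thus $P(x)y=0$ for all $x\in V$. By Lemma \ref{prol}, $\g$ annihilates $E$, which contradicts weak irreducibility.

{\bf Case $n=0$.} The map $a:\g\to\Co$ is injective, so $\g$ is commutative and $1\leq\dim\g\leq2$. If $\dim\g=1$, then $\gc=\Co\xi$ with $\xi$ invertible. Each $P\in\g^{(1)}$ has the form $\alpha(\cdot)\xi$ with $\alpha(x)y=\alpha(y)x$, so $P=0$. This contradicts Lemma \ref{prol}. If $\dim\g=2$, then $\g$ contains an element with $a=1$. Conjugating by $\exp\C$, we make this element $\diag(1,-1)$. Its centralizer is the diagonal algebra, which therefore equals $\g$.

\medskip
{\bf Step 5. The listed algebras.} None of them is irreducible: $\su(1,1)$ preserves $\R p\oplus i\R q$, and the others preserve $\Co p$.

Suppose that $\hol^{W,\kk,\psi}$ preserves an $\eta$-orthogonal decomposition $V=V_1\oplus V_2$, where $V_1\not\subset p^\perp$. The element $(0,0,0,1)$ restricts to a non-zero skew operator on $V_1$, whose real rank is even. Its image is therefore all of $\Co p$. So $\Co p\subset V_1$ and $V_2\subset p^\perp$.

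Let $x=vp+y\in V_2$ with $y\in E$. For $Z\in W$ we have $(0,0,Z,0)x=-\la y,Z\ra p\in V_1\cap V_2=0$, so $y\in E_2$. If $y\neq0$, then $a=0$ and $Ay=0$ for all $(a,A)\in\kk$. Applying $(k,\psi(k),0)$ to $x$ then gives $\la y,\psi(k)\ra=0$ in the same way, contrary to (A2). Hence $V_2\subset\Co p\subset V_1$, and $V_2=0$.

The algebra $\su(1,1)$ is weakly-irreducible because it contains $\C=\hol^{0,0,0}$. The diagonal algebra contains $i$ and $\diag(1,-1)$, so its only proper non-zero invariant subspaces are the isotropic lines $\Co p$ and $\Co q$. \hfill$\Box$

\section{Proof of Theorem \ref{metr}}\label{s4}

{\bf 1)} Let $\g=\hol^{W,\kk,\psi}$, and let $H$ be the Hessian of \eqref{Phi}, as in (F2).

\begin{lem}\label{hess}
We have $H=S(1+T)S$, where $T$ takes values in $\{i(0,0,Z,c)\mid Z\in W,\ c\in\R\}$ and vanishes on the line $\Co q\subset V$.
\end{lem}

\begin{proof}
Put $\Delta=H-S^2$ and $T=S^{-1}\Delta S^{-1}$. Both operators are self-adjoint. Differentiating \eqref{Phi}, we obtain
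$$\la\Delta x,x'\ra=0,\qquad\la\Delta q,p\ra=0,\qquad\la\Delta q,y\ra=\la(D^2)_uz,y\ra+\overline{\mu_{\bar u}Q(z,y)}$$
for $x,x'\in p^\perp$ and $y\in E$. Also $\la\Delta q,q\ra=0$ where $v=0$ and $z=0$. So $\Delta$ and $T$ are strictly triangular and vanish on the line $\Co q$. In particular $T=i(0,0,Z,c)$ for some $Z\in E$ and $c\in\R$. It remains to show that $\la Tq,y\ra=i\la Z,y\ra$ is real for every $y\in U$.

By \eqref{theta}, $\la(1+i\theta)x,y\ra=Q(x,y)$ for $x,y\in U_1$, and hence for $x\in E_1$, $y\in U_1$. Also $\theta$ is $Q$-skew. Therefore \eqref{D} gives, for $y\in U$,
$$\la D^{-1}(D^2)_uz,y\ra=2\lambda_uQ(Dz,y),\qquad Q(z,D^{-1}y)=|s|^{-2}Q(Dz,y).$$
Using $\mu_{\bar u}=2s^2\lambda_u$, we get
$$\la Tq,y\ra=\bar s^{-1}\la\Delta q,D^{-1}y\ra=2\bar s^{-1}\lambda_uQ(Dz,y)+\overline{2\bar s^{-1}\lambda_uQ(Dz,y)}\in\R.\qedhere$$
\end{proof}

By the lemma, $H$ is invertible everywhere and $H(0)=1$. So the metric has index 2 on all of $V$. Let $\hol\subset\un(1,n+1)$ be its holonomy algebra at $0$.

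\medskip
{\bf The inclusion $\hol\subset\g$.} We have $T^2\in\C^\Co$ and $T^3=0$. Hence
$$H=\exp X\,\exp(T-\tfrac12T^2)\,\exp X$$
is a product of exponentials of $\gc$-valued functions. So $\Gamma=H^{-1}\p H$ takes values in $\gc$. By (F2), $\hol\subset\gc\cap\un(1,n+1)=\g$.

\medskip
{\bf The inclusion $\g\subset\hol$.} On the line $\Co q$ we have $H=\exp2X$. The connection restricts there to $d+\gamma\,du$, where
$$\gamma=e^{-2X}\p_ue^{2X}=\sum_{r\geq0}\frac{(-2\ad X)^r}{(r+1)!}\,2X_u,$$
and its curvature is $\gamma_{\bar u}$. On endomorphisms, $\nabla_{\bar u}=\p_{\bar u}$ and $\nabla_u=\p_u+\ad\gamma$. Since $\gamma$ is divisible by $\bar u$, (F1) gives
$$\p_u^{j-1}\p_{\bar u}^{j}\gamma\,(0)=\nabla_u^{j-1}\nabla_{\bar u}^{j-1}\gamma_{\bar u}\,(0)\in\hol^\Co\qquad(j\geq1).$$
For $j\leq d$, the coefficient of $u^{j-1}\bar u^j$ in $\gamma$ is $2ij\,\xi_j$ plus a complex combination of iterated brackets of $\xi_1,\dots,\xi_{j-1}$. By induction on $j$, every $\xi_j$ lies in $\hol^\Co\cap\un(1,n+1)=\hol$.

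\medskip
{\bf 2)} For the first potential, $H=\diag(e^{v\bar u},e^{u\bar v})$ and $\Gamma=\diag(\bar u\,dv,\ \bar v\,du)$. The values of the curvature $\diag(d\bar u\wedge dv,\ d\bar v\wedge du)$ span the complex diagonal matrices. By (F1) and (F2), the holonomy algebra at $0$ is the diagonal algebra.

For the second potential put $\sigma=v+\bar v$ and $t=u+\bar u$. Then
$$H=\begin{pmatrix}-\sigma/t^2&\sigma^2/t^3-t\\1/t&-\sigma/t^2\end{pmatrix},\qquad
H^{-1}\p_vH=\begin{pmatrix}\sigma/t^4&-1/t-\sigma^2/t^5\\1/t^3&-\sigma/t^4\end{pmatrix}.$$
Since $\det H=1$, the metric has complex signature $(1,1)$ and $\Gamma$ is traceless. At $\sigma=0$, $t=1$, the $\bar v$- and $\bar u$-derivatives of $H^{-1}\p_vH$ give the curvature operators
$$\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\-3&0\end{pmatrix}.$$
They generate $\mathfrak{sl}(2,\Co)$, so the holonomy algebra is $\su(1,1)$. \hfill$\Box$

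\section{Examples}\label{s5}

All algebras of \cite[Theorem 3.1.1]{G1} occur in Theorem \ref{main}. For $n=0$ they are the algebras $\kk\ltimes\C$ and the diagonal algebra. For $n\geq1$ the first five families are of type 1, with $W=\Co^m\oplus\R^{n-m}$ and $\theta=0$. The last two families, $\hol^{n,\un,\psi,k,l}$ and $\hol^{m,\un,\psi,k,l,r}$, have $\kk=\un$ and, respectively, $W=\Co^k\oplus\R^{n-l}$ and $W=\Co^k\oplus\R^{r-l}$. They are of type 2 whenever $\psi\neq0$.

The following examples show that both earlier lists have to be enlarged. The statements about \cite{G2} refer to its arXiv text.

\begin{ex}[missing from \cite{G1}, as noted in \cite{G2}]
Let $n=2$, let $e_1,e_2$ be a unitary basis of $E$, and let $W=\R e_1\oplus\R(ie_1+e_2)$. The algebra $\hol^{W,0,0}$ is 3-dimensional and non-commutative, and it consists of nilpotent operators. For $n=2$, the only 3-dimensional algebra of nilpotent operators in \cite{G1} is the commutative algebra $\R^2\oplus\C$.
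\end{ex}

\begin{ex}[present in \cite{G1}, excluded in \cite{G2}]
Let $n=1$ and $\g=\{(a,0,x,c)\mid a,x,c\in\R\}$. This is the algebra of type 1 with $W=\R$ and $\kk=\R$. In this case $D=1$ and we may take $\mu=0$, so its potential is $f+2\re\ell(vp+z)+|z|^2$. The algebra is 3-dimensional and contains an element with a non-zero real eigenvalue. Every algebra in \cite[Theorem 3.1]{G2} with $n=1$ that contains such an element has dimension at least 4.
\end{ex}

\begin{ex}[missing from both]
Let $n=1$ and
$$\g=\{(it,\ it,\ x+it,\ c)\mid t,x,c\in\R\}.$$
This algebra is of type 3, with $W=\R$ and $\psi(it,it)=it$. Each of its non-zero elements is a scalar plus a non-zero nilpotent operator. So $\g$ contains invertible elements but no non-zero semisimple ones. For $n\geq1$, every algebra in the lists of \cite{G1,G2} either annihilates $p$ or contains a non-zero semisimple element $(a,A,0,0)$. Hence $\g$ is conjugate to none of them.

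Here the realization can be checked independently of Theorem \ref{metr}. Put $r=|u|^2$ and $w=\bar uz-u\bar z$. Choose functions $F,G,\mu$ of $u$ with $F_{\bar u}=e^r$, $G_{\bar u}=re^r$ and $\mu_{\bar u}=\bar ue^r$. The potential $e^r|z|^2+\re(2vF+2zG-\mu z^2)$ has the Hessian
$$H=e^r\begin{pmatrix}1&r-w&*\\0&1&r+w\\0&0&1\end{pmatrix}.$$
So $\log H$ takes values in $\gc$, and modulo $\C^\Co$ the curvature is $\bar\p\p\log H$. The forms $\bar\p\p r$ and $\bar\p\p w$ are linearly independent. Thus the holonomy algebra lies in $\g$ and projects onto $\g/\C$. Since $[\g,\g]=\C$ is central, it equals $\g$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AS} W.~Ambrose, I.~M.~Singer, {\it A theorem on holonomy}, Trans. Amer. Math. Soc. 75 (1953), 428--443.

\bibitem{BI} L.~B\'erard Bergery, A.~Ikemakhen, {\it On the holonomy of Lorentzian manifolds}, Proc. Sympos. Pure Math. 54, Part 2 (1993), 27--40.

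\bibitem{Ber} M.~Berger, {\it Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes}, Bull. Soc. Math. France 83 (1955), 279--330.

\bibitem{G0} A.~S.~Galaev, {\it Metrics that realize all Lorentzian holonomy algebras}, Int. J. Geom. Methods Mod. Phys. 3 (2006), 1025--1045.

\bibitem{G1} A.~S.~Galaev, {\it Holonomy groups and special geometric structures of pseudo-K\"ahlerian manifolds of index 2}, PhD thesis, Humboldt-Universit\"at zu Berlin, 2006, arXiv:math/0612392.

\bibitem{G2} A.~S.~Galaev, {\it Holonomy classification of Lorentz-K\"ahler manifolds}, J. Geom. Anal. 29 (2019), doi:10.1007/s12220-018-0027-1, arXiv:1606.07701.

\bibitem{Jac} N.~Jacobson, {\it Lie algebras}, Interscience, New York, 1962.

\bibitem{KN} S.~Kobayashi, K.~Nomizu, {\it Foundations of differential geometry}, vols. I, II, Interscience, New York, 1963, 1969.

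\bibitem{Le} T.~Leistner, {\it On the classification of Lorentzian holonomy groups}, J. Differential Geom. 76 (2007), 423--484.

\bibitem{Wu} H.~Wu, {\it Holonomy groups of indefinite metrics}, Pacific J. Math. 20 (1967), 351--392.

\end{thebibliography}

\end{document}
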